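# A short proof of level-rank duality for subregular W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig and Linshaw proved that at the levels $k=-4+(n+4)/3$ with $3\nmid n+1$, the algebra $\mathcal W_k(\mathfrak{sl}_4,f_{\rm subreg})$ is a simple current extension of a principal W-algebra of $\mathfrak{sl}_n$ tensored with a lattice vertex algebra. We give a proof that can be checked by hand and works unchanged for $\mathfrak{sl}_r$, $r\ge4$. Both algebras are generated by two fields. A few graded dimensions force the correlation functions of these fields to satisfy the same second order differential equation, and its indicial equation shows that they coincide.

## 1. The theorem

Fix integers $n\ge3$ and $r\ge4$ with $\gcd(n+1,n+r)=1$. Then $nr$ is even. Put

$$k=-r+\frac{n+r}{r-1},\qquad \ell=-n+\frac{n+r}{n+1},\qquad \mathcal W(n,r)=\mathcal W_\ell(\mathfrak{sl}_n,f_{\rm reg}),\qquad \Gamma=\sqrt{nr}\,\mathbb Z .$$

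The simple $\mathcal W(n,r)$-modules $\mathbb L_\lambda$ are labelled by the level $r$ integrable weights $\lambda$ of $\widehat{\mathfrak{sl}}_n$. Let $\omega_s$ be the fundamental weights, with $\omega_0=0$ and indices modulo $n$. Consider the simple current extension

$$A(n,r)=\bigoplus_{s\in\mathbb Z/n}A^s,\qquad A^s=V_{\Gamma+s\sqrt{r/n}}\otimes\mathbb L_{r\omega_s},$$

whose construction is recalled in §3.2.

**Theorem 1.** *$A(n,r)$ is a purely even vertex algebra, generated by the lowest weight vectors of $A^{1}$ and $A^{-1}$, and*

$$A(n,r)\cong\mathcal W_k(\mathfrak{sl}_r,f_{\rm subreg}).$$

*The algebra $\mathcal W_k(\mathfrak{sl}_r,f_{\rm subreg})$ is rational and $C_2$-cofinite, and its Heisenberg coset is $\mathcal W(n,r)$.*

For $r=4$ the coprimality condition already excludes $n=2$. So Theorem 1 contains the full main theorem of [CL1] (Theorem 6.2 there), without its extra hypothesis on $n-1$.

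### Previous work

The coset isomorphism was conjectured in [BEHHH]. Its analogues for $r=2$ and $r=3$ are proved in [ALY] and [ACL]. There are two known approaches for $r\geq 4$.

* For $r=4$, Creutzig and Linshaw [CL1] solve eight families of Jacobi identities to find the operator products of $A(n,4)$. They then compare these with the complete table for the subregular algebra. Creutzig [C] removed their hypothesis on $n-1$.
* Linshaw [L] obtained coset isomorphisms of this kind from his construction of the universal two-parameter $\mathcal W_\infty$-algebra. Creutzig and Linshaw [CL2, §9] proved the theorem for all $r$, using this theory to identify the coset and a further uniqueness theorem to identify the extension.

Arakawa and van Ekeren [AvE] proved the rationality statement by another method.

### What is new

The statement of Theorem 1 is known. Our contribution is the proof, and specifically the rigidity result, Theorem 2 below. It needs no system of Jacobi identities, no $\mathcal W_\infty$-algebra and no strong generators of the coset. It never uses the product of the weight three field with itself. Its computations come down to a $2\times2$ determinant and the factorization of a quadratic.

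The relations (3) below, and their use with the weight three Ward identity to get a differential equation in the manner of [BPZ], are due to Estienne and Santachiara [ES]. They treated correlation functions of identical fields for $\mathcal W(n,r)$. We observe that the same relations hold in the subregular algebra, and that for fields of *opposite* charges the resulting equation determines the whole vertex algebra.

Section 2 uses only the basic calculus of vertex algebras. Section 3 quotes standard facts about each of the two algebras separately. None of these facts relates one algebra to the other.

## 2. A rigidity theorem

We write $a(x)=\sum_j a_{(j)}x^{-j-1}$, and $a_m=a_{(m+d-1)}$ if $a$ has weight $d$. We allow superalgebras, with parity unrelated to weight, so that the evenness of $A(n,r)$ comes out of the proof. Set

$$c=(n-1)\Big(1-\frac{n(r-1)^2}{n+r}\Big),\qquad h=\frac{r(n-1)}{2n},\qquad \sigma=\frac{n+r}{n(n+1)},\qquad \delta=2h+1-3\sigma .$$

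Then $h>1$, and $\delta>0$ because $2h+1\ge (n+1)\sigma$. Substitution gives

$$\sigma(c+2h)=-4h(h-1),\tag{1}$$

$$2h+\sigma=r-\frac{r-1}{n+1}\notin\mathbb Z.\tag{2}$$

**Definition.** A vertex operator superalgebra $V=\bigoplus_{d\in\frac12\mathbb Z_{\ge0}}V_d$ with $V_0=\mathbb C\mathbf 1$ has *type $(n,r)$* if it satisfies (a), (b) and (c).

**(a)** Its conformal vector is $T=L+\frac r{2n}J_{-1}J$, where $J(x)J(y)\sim\frac nr(x-y)^{-2}$ and $L$ is a Virasoro vector of central charge $c$ commuting with $J$. The operator $J_0$ is diagonalizable with integer eigenvalues, called *charges*. The charge zero subspace is even.

The charge $s$ subspace is then $\pi_s\otimes M_s$, where $\pi_s$ is a Fock module and

$$M_s=\{v\in V: J_0v=sv,\ J_jv=0\text{ for }j>0\}.$$

**(b)** With respect to $L_0$,

$$\operatorname{ch}M_0=1+q^2+2q^3+O(q^4),\qquad \operatorname{ch}M_{\pm1}=q^h\big(1+q+2q^2+O(q^3)\big).$$

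**(c)** The lowest weight vectors $G^\pm\in M_{\pm1}$, which have $T$-weight $h+\frac r{2n}=\frac r2$, can be normalized so that $G^+_{(r-1)}G^-=\mathbf 1$.

Let $B\subset V$ be the subalgebra generated by $G^+$ and $G^-$.

**Theorem 2.** *Let $V$ and $V'$ have type $(n,r)$.*

1. *$B$ contains all charge zero vectors of weight at most $3$.*
2. *If $V=B$ and $V'=B'$, then the simple quotients of $V$ and $V'$ are isomorphic, by an isomorphism matching $G^\pm$, $J$ and $L$.*

The proof takes the rest of this section.

### 2.1. A generation lemma

**Lemma 3.** *We have $J,L\in B$. Moreover, let $N$ be $0$ or $B$, and let $v\in V_d$ with $d>0$. If $G^+_{(j)}v$ and $G^-_{(j)}v$ lie in $N$ for all $j\ge0$, then $v\in N$.*

*Proof.* The vector $u_i=G^+_{(r-1-i)}G^-\in B$ has charge $0$ and weight $i$, and $u_0=\mathbf 1$. The commutator formula gives $J_ju_i=u_{i-j}$ for $j>0$, and $T_2u_2=\frac r2\mathbf 1$. By (b), it follows that $u_1=\frac rnJ$. Also

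$$L_2u_2=\Big(T_2-\frac r{2n}J_1^2\Big)u_2=h\mathbf 1\ne0 .$$

By (b), $u_2$ is a combination of $J_{-1}J$, $\partial J$ and $L$. Since $L_2$ kills the first two, $L\in B$.

Now consider the set of $b\in B$ with $b_{(j)}v\in N$ for all $j\ge0$. It is a subalgebra, because $(a_{(m)}b)_{(j)}v$ is a linear combination of the vectors $a_{(m-i)}b_{(j+i)}v$ and $b_{(m+j-i)}a_{(i)}v$ with $i\ge0$. It contains $G^\pm$, hence $T$. Therefore $dv=T_{(1)}v\in N$. ∎

### 2.2. The weight three field

By (b), $M_0$ contains a vector $W\ne0$ of weight $3$ with $L_1W=0$. Also $L_2W=0$, since $M_0$ is zero in weight one. So $W$ is primary, and

$$[L_p,W_m]=(2p-m)W_{p+m}.$$

The modes of $W$ preserve each $M_s$. Define scalars $\gamma_\pm$ by $W_0G^\pm=\frac13h\delta\gamma_\pm G^\pm$. We claim that

$$W_{-1}G^\pm=\tfrac12\gamma_\pm\delta\, L_{-1}G^\pm,\qquad W_{-2}G^\pm=\gamma_\pm\,(L_{-1}^2-2\sigma L_{-2})G^\pm .\tag{3}$$

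Drop the signs. The space of $L_0$-weight $h+1$ in $M_{\pm1}$ is one-dimensional. The first relation therefore follows from $L_1L_{-1}G=2hG$ and $L_1W_{-1}G=3W_0G=h\delta\gamma G$.

In weight $h+2$ we have the following table. Its third row follows from the first two and (1).

| $v$ | $L_1v$ | $L_2v$ |
|---|---|---|
| $L_{-1}^2G$ | $(4h+2)L_{-1}G$ | $6hG$ |
| $L_{-2}G$ | $3L_{-1}G$ | $(4h+\frac c2)G$ |
| $(L_{-1}^2-2\sigma L_{-2})G$ | $2\delta L_{-1}G$ | $2h\delta G$ |
| $W_{-2}G$ | $4W_{-1}G=2\gamma\delta L_{-1}G$ | $6W_0G=2\gamma h\delta G$ |

The first and third rows have determinant $8h(h-1)\delta\ne0$. The weight space is two-dimensional, so $(L_1,L_2)$ is injective on it. Comparing the last two rows proves (3).

We have now computed $W_{(j)}G^\pm$ for $j=0,1,2$, and it vanishes for $j>2$. By Lemma 3 all these vectors lie in $\gamma_\pm B$. By skew-symmetry, $G^\pm_{(j)}W\in\gamma_\pm B$ for all $j\ge0$. Apply Lemma 3 twice:

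* Taking $N=B$ gives $W\in B$. Since $W$ and $\partial L$ span the weight three space of $M_0$, this proves part 1 of Theorem 2.
* Taking $N=0$ shows that $\gamma_+$ and $\gamma_-$ are not both zero.

### 2.3. The differential equation

For an operator $P$, let $\langle P\rangle$ be the coefficient of $\mathbf 1$ in $P\mathbf 1$. Correlation functions $\langle v_1(x_1)v_2(x_2)\cdots\rangle$ are expansions of rational functions, with poles only where some $x_{ij}=x_i-x_j$ vanishes. For an even vector $a$ of weight $d>0$, the commutator formula gives the Ward identity

$$\langle a(x)\,v_1(x_1)v_2(x_2)\cdots\rangle=\sum_i\sum_{p\ge0}\frac{\langle\cdots(a_{(p)}v_i)(x_i)\cdots\rangle}{(x-x_i)^{p+1}} .\tag{4}$$

The left side is $O(x^{-d})$ at infinity, because $a_{(p)}$ raises weights for $p<d-1$. Its constant term at $x=x_i$ is the correlation function with $v_i$ replaced by $a_{(-1)}v_i$.

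Put $\epsilon_i=(-1)^{i-1}$ and $F_0=1$. For $m\geq1$ define

$$F_m=\langle G^+(x_1)G^-(x_2)\cdots G^+(x_{2m-1})G^-(x_{2m})\rangle,\qquad E=\prod_{i<j}x_{ij}^{\,\epsilon_i\epsilon_jr/n},\qquad \Psi_m=F_m/E,$$

using any local branch of $E$.

On $M_{\pm1}$ we have $L_{-1}=T_{-1}\mp\frac rnJ_{-1}$. Consider a correlation function of any vectors $v_j\in M_{\epsilon_j}$. By (4) with $a=J$, applying $L_{-1}$ to $v_i$ acts on this function as

$$\partial_i-\frac rn\sum_{j\ne i}\frac{\epsilon_i\epsilon_j}{x_{ij}}=E\circ\partial_i\circ E^{-1}.$$

So inserting $L_{-1}$ or $L_{-1}^2$ in the $i$-th place of $\Psi_m$ acts as $\partial_i$ or $\partial_i^2$. By (4) with $a=L$, inserting $L_{-2}$ there acts as

$$\mathcal L_i=\sum_{j\ne i}\Big(\frac h{x_{ij}^2}+\frac1{x_{ij}}\partial_j\Big).$$

Finally take $a=W$ and multiply (4) by $x-x_2$. The result is $O(x^{-2})$, so its residues sum to zero. The residue at $x_i$ inserts $x_{i2}W_{-2}+W_{-1}$ in the $i$-th place. By (3) we obtain

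$$D\Psi_m=0,\qquad D=\sum_{i=1}^{2m}\gamma_{\epsilon_i}\Big(x_{i2}\,(\partial_i^2-2\sigma\mathcal L_i)+\frac\delta2\,\partial_i\Big).\tag{5}$$

### 2.4. The indicial equation

Use the coordinates $t=x_1-x_2$, $y=x_2$, $x_3,\dots,x_{2m}$, so that $\partial_1=\partial_t$ and $\partial_2=\partial_y-\partial_t$. Work near a point where $t=0$ and $y,x_3,\dots,x_{2m}$ are distinct.

For $i\ge3$, the coefficient of $\partial_t$ in $\mathcal L_i$ is $x_{i1}^{-1}-x_{i2}^{-1}=t/(x_{i1}x_{i2})$. So these summands of $D$ do not lower the order in $t$. The terms that do lower it come from $i=1,2$, and they are

$$\gamma_+\Big(t\partial_t^2-2\sigma\Big(\frac ht-\partial_t\Big)+\frac\delta2\partial_t\Big)-\gamma_-\frac\delta2\partial_t .$$

By the definition of $\delta$,

$$\mu(\mu-1)-2\sigma(h-\mu)+\delta\mu=(\mu+2h)(\mu-\sigma).$$

Hence, for holomorphic $f$,

$$D(t^\mu f)=t^{\mu-1}\big(I(\mu)f|_{t=0}+O(t)\big),\qquad I(\mu)=\gamma_+(\mu+2h)(\mu-\sigma)-\frac\delta2(\gamma_++\gamma_-)\mu .\tag{6}$$

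For $m=1$ we have $F_1=t^{-r}$ and $\Psi_1=t^{-2h}$. So $I(-2h)=0$, which says that $\gamma_++\gamma_-=0$. Since $\gamma_\pm$ are not both zero, we can rescale $W$ to make $\gamma_\pm=\pm1$. Then **$D$ depends only on $n$, $r$ and $m$**, and

$$I(\mu)=(\mu+2h)(\mu-\sigma).$$

We now show by induction on $m$ that $V$ and $V'$ have the same functions $F_m$. By (c),

$$F_m=t^{-r}\big(F_{m-1}(x_3,\dots,x_{2m})+O(t)\big),$$

and likewise for $F'_m$. Suppose that $F_{m-1}=F'_{m-1}$ but $F_m\ne F'_m$. Then

$$\Psi_m-\Psi'_m=t^\mu f,\qquad f|_{t=0}\not\equiv0,\qquad \mu+2h\in\mathbb Z_{>0}.$$

This difference is killed by $D$, so (6) forces $\mu=\sigma$. That contradicts (2). Hence $F_m=F'_m$ for all $m$.

### 2.5. End of the proof of Theorem 2

By (c), $G^+$ and $G^-$ have the same parity. The nonzero function $F_2$ is symmetric in $x_1,x_3$ if they are even, and antisymmetric if they are odd. So this parity is the same in $V$ and $V'$.

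By locality and charge conservation, all correlation functions of $G^\pm$ now agree in $V$ and $V'$. Equivalently, $\langle P\rangle$ agrees for every noncommutative polynomial $P$ in the modes of $G^\pm$.

Assume $V=B$ and $V'=B'$. Then every vector has the form $P\mathbf 1$, and the ideal it generates consists of the vectors $QP\mathbf 1$, for $Q$ another such polynomial. Ideals are graded and $V_0=\mathbb C\mathbf 1$. So $P\mathbf 1$ vanishes in the simple quotient exactly when $\langle QP\rangle=0$ for all $Q$.

Thus $P\mathbf 1\mapsto P\mathbf 1'$ is a well-defined bijection between the simple quotients. It preserves the vacuum and intertwines the generating fields, so it is an isomorphism. It matches the vectors $J=\frac nru_1$. It therefore matches the weight two parts $\mathbb CL$ of their commutants, and $L_0G^+=hG^+$ fixes the scalar. ∎

## 3. Proof of Theorem 1

We check that both algebras have type $(n,r)$ and are generated by $G^\pm$.

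### 3.1. The subregular algebra

Let $V=\mathcal W^k(\mathfrak{sl}_r,f_{\rm subreg})$ be the universal algebra, and put $\psi=k+r$. We use the following facts, valid at every noncritical level ([KW], [FS], [G]; see the summary in [F, §2.1]).

The algebra $V$ is freely generated by even fields $J,T,U_3,\dots,U_{r-1}$ of charge $0$ and weights $1,2,\dots,r-1$, together with even fields $G^\pm$ of charge $\pm1$ and weight $r/2$. The field $J$ is primary, and

$$J_{(1)}J=\Big(\frac{r-1}r\psi-1\Big)\mathbf 1,\qquad G^+_{(r-1)}G^-=\prod_{i=1}^{r-1}\big(i(\psi-1)-1\big)\mathbf 1 .$$

The central charge of $T$ is

$$c_T=-\frac{\big((r-1)\psi-r\big)\big(r(r-2)\psi-r^2+1\big)}{\psi}.$$

At $\psi=\frac{n+r}{r-1}$, the level of $J$ is $n/r$, and

$$c_T=-nr(r-2)+\frac{n(r+1)(r-1)^2}{n+r}=c+1 .$$

This gives (a). The factors $i\frac{n+1}{r-1}-1$ are nonzero because $n+1\nmid r-1$. This gives (c).

For (b), count monomials in the free generators and their derivatives. Dividing by the Fock character amounts to omitting $J$ and its derivatives. In charge $0$ and weight at most $3$, the remaining monomials are $\mathbf 1,\ T,\ \partial T,\ U_3$. In charge $\pm1$ and weight at most $\frac r2+2$, they are $G^\pm,\ \partial G^\pm,\ \partial^2G^\pm,\ {:}TG^\pm{:}$. So $V$ has type $(n,r)$.

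We know that $J,T\in B$, and we show that $U_d\in B$ by induction on $d$. For $j\ge0$, the vector $G^\pm_{(j)}U_d$ has charge $\pm1$ and weight less than $\frac r2+d$. Each of its monomials involves $G^\pm$, so none involves a $U_e$ with $e\ge d$. Hence this vector lies in $B$, and Lemma 3 gives $U_d\in B$. Thus $V=B$.

### 3.2. The simple current extension

We use three facts about $\mathcal W(n,r)$.

**(P1)** It is self-dual, rational and $C_2$-cofinite, of central charge $c$ [A2]. The modules $\mathbb L_\lambda$ have the fusion rules of $\widehat{\mathfrak{sl}}_n$ at level $r$ ([FKW]; [C, Main Theorem 4]). In particular $\mathbb L_{r\omega_s}\boxtimes\mathbb L_{r\omega_{s'}}\cong\mathbb L_{r\omega_{s+s'}}$.

**(P2)** For $0\le s<n$, the module $\mathbb L_{r\omega_s}$ has lowest weight $h_s=rs(n-s)/2n$ and character ([FKW], [A1])

$$\operatorname{ch}\mathbb L_{r\omega_s}=\frac{q^{h_s}}{\prod_{j\ge1}(1-q^j)^{n-1}}\sum_{w}\operatorname{sgn}(w)\,q^{(\Lambda-w\Lambda,\,\Lambda')},\qquad \Lambda=r\Lambda_0+\hat\rho,\quad \Lambda'=\Lambda_{-s}+\hat\rho .$$

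Here $w$ runs over the affine Weyl group, the $\Lambda_i$ are the affine fundamental weights, and $\hat\rho$ is their sum. We have rotated the Dynkin diagram to replace the label $(r\Lambda_s,\Lambda_0)$ by $(r\Lambda_0,\Lambda_{-s})$.

**(P3)** It is generated by its vectors of weights $2$ and $3$ [ALY, Proposition A.3].

The last fact is elementary. In the Miura realization there are strong generators $R_2,\dots,R_n$ whose derivative-free parts are the power sums $p_2,\dots,p_n$ on the Cartan subalgebra. By Wick's theorem, $(R_3)_{(1)}R_j$ has derivative-free part $3j(\ell+n)(p_{j+1}-p_2p_{j-1}/n)$. So it can replace $R_{j+1}$.

**Construction.** By (P1), the $A^s$ form a cyclic group of simple currents for $A^0=V_\Gamma\otimes\mathcal W(n,r)$. The weights of $A^s$ are congruent to $\frac{rs^2}{2n}+h_s=\frac{rs}2$ modulo $\mathbb Z$, so its twist is $(-1)^{rs}$.

The extension theorem [CKL, Theorem 3.12] says that the sum of such a group of simple currents is a vertex operator superalgebra $A=A(n,r)$, whose products $A^s\times A^{s'}\to A^{s+s'}$ are nonzero intertwining operators. It is simple, since the $A^s$ are pairwise nonisomorphic simple $A^0$-modules.

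**Condition (a).** Normalize the Heisenberg vector $J\in V_\Gamma$ so that the lattice vector $s\sqrt{r/n}$ has charge $s$. Its level is then $n/r$, and $M_s=\mathbb L_{r\omega_s}$ for all $s\in\mathbb Z$. The weights are nonnegative, the weight zero space is $\mathbb C\mathbf 1$, and (a) holds.

**Condition (b).** For a reduced word $w=s_{i_1}\cdots s_{i_p}$, telescoping gives

$$\Lambda-w\Lambda=\sum_j(\Lambda,\alpha_{i_j})\,s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j},$$

and the roots on the right are positive. So if $s_0$ occurs in $w$, the exponent in (P2) is at least $(\Lambda,\alpha_0)=r+1\geq5$. By the Weyl denominator formula, the remaining $w$ contribute

$$\prod_{\alpha>0}\big(1-q^{(\alpha,\,\rho+\omega_{-s})}\big),$$

where $\alpha$ runs over the positive roots of $\mathfrak{sl}_n$.

For $s=0$, the exponents $1,2,3$ occur $n-1$, $n-2$, $n-3$ times respectively. For $s=\pm1$, the exponents $1$ and $2$ each occur $n-2$ times. Hence

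$$\operatorname{ch}M_0=\frac1{(1-q^2)(1-q^3)^2}+O(q^4),\qquad q^{-h}\operatorname{ch}M_{\pm1}=\frac1{(1-q)(1-q^2)}+O(q^3),$$

which is (b).

**Condition (c).** Since $A^0$ is self-dual, the nonzero product $A^1\times A^{-1}\to A^0$ identifies $A^{-1}$ with the contragredient of $A^1$ [FHL, §5.5]. So it pairs their lowest weight spaces nondegenerately. As $n\ge3$, these spaces are $\mathbb CG^+$ and $\mathbb CG^-$. Thus $G^+_{(r-1)}G^-\ne0$.

**Generation.** By part 1 of Theorem 2 and (P3), $B$ contains the charge zero subalgebra $\pi_0\otimes\mathcal W(n,r)$. Each charge subspace $\pi_s\otimes M_s$ is a simple module over this subalgebra. In a simple vertex superalgebra, $a(x)b\ne0$ for nonzero homogeneous $a$ and $b$ [DL, Proposition 11.9]. So $B$ contains a nonzero vector of every charge, and $B=A$.

### 3.3. Conclusion

Part 2 of Theorem 2 now gives $A\cong\mathcal W_k(\mathfrak{sl}_r,f_{\rm subreg})$. In particular $A$ is purely even. The isomorphism matches the Heisenberg vectors, so the Heisenberg coset is $M_0=\mathcal W(n,r)$.

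Rationality and $C_2$-cofiniteness pass from $A^0$ to $A$ by the usual argument for simple current extensions (see [Y]), which we recall. By [ABD], simple $A^0$-modules are $C_2$-cofinite, and every weak $A^0$-module is a sum of simple ones. The first statement shows that $A$ is $C_2$-cofinite.

Let $X$ be a simple $A^0$-submodule of an $A$-module. Each $A^s\cdot X$ is a quotient of the simple module $A^s\boxtimes X$. These simple modules are pairwise nonisomorphic, because their lattice factors differ. So a nonzero $A$-submodule of $A\cdot X$ contains some nonzero $A^s\cdot X$, and therefore contains $A^{-s}\cdot(A^s\cdot X)=X$. Thus $A\cdot X$ is simple. Every $A$-module is a sum of such submodules, so $A$ is rational. ∎
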